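\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Placement Problem for Spanning Trees and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph of order $n$ is $k$-placeable if $K_n$ contains $k$ edge-disjoint copies of it. Wang and Yan asked for the structure of the graphs with $n$ vertices and $n-1$ edges that are not $k$-placeable. Even for trees, the answer was known only for $k\le4$. We prove that for $n\ge10^{10}k^2$ these graphs form finitely many families, each obtained from a graph of order at most $18k$ by attaching pendant edges at one vertex. In the same range we find the exact degree thresholds for trees. Any $k$ trees of order $n$ and maximum degree at most $n-2k+2$ pack into $K_n$, and a tree $T$ of order $n$ is $k$-placeable whenever
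\[
 \Delta(T)\le n-\lfloor 3k/2\rfloor+1.
\]
Both bounds are best possible for every $k\ge2$.

The proof reduces each problem to the placement of $O(k)$ vertices of each graph, and solves the reduced problems with tournaments and cyclic labellings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1,\dots,G_k$ be finite simple graphs of order $n$. A \emph{packing} of these graphs is a family of bijections $\phi_i:V(G_i)\to V(K_n)$ such that
\[
 E(\phi_i(G_i))\cap E(\phi_j(G_j))=\emptyset\qquad(i\ne j).
\]
A graph $G$ is \emph{$k$-placeable} if $k$ copies of $G$ pack. For a tree of order $n\ge2$, counting edges and degrees gives the necessary conditions $n\ge2k$ and $\Delta(G)\le n-k$.

Hedetniemi, Hedetniemi and Slater~\cite{HHS} proved that any two trees of order $n$ pack, provided that neither is a star. Burns and Schuster~\cite{BS} determined the $2$-placeable graphs with $n-1$ edges. For $k=3$, Wang and Sauer~\cite{WS} showed that a tree $T$ of order $n\ge7$ is $3$-placeable if and only if $\Delta(T)\le n-3$, and Mah\'eo, Sacl\'e and Wo\'zniak~\cite{MSW} studied packings of three different trees. Haler and Wang~\cite{HW} characterized the $4$-placeable trees. Wang and Yan~\cite{WY} extended their theorem to graphs with $n-1$ edges and girth at least nine, and raised the general question.

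\begin{problem}[Wang and Yan]\label{prob}
Is every graph with $n\ge2k$ vertices, $n-1$ edges and maximum degree at most $n-k$ necessarily $k$-placeable? If not, what is the structure of the exceptions?
\end{problem}

The known results for general $k$ need fewer edges or much smaller degrees. \.{Z}ak~\cite{Zak} proved that graphs with at most $n-2(k-1)^3$ edges are $k$-placeable. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} packed almost $n/2$ spanning trees of maximum degree at most $cn/\log n$. Janzer and Montgomery~\cite{JM}, improving on Balogh and Palmer~\cite{BP}, packed arbitrary trees of orders $n,n-1,\dots,n-k+1$ for $k\le cn$.

We answer Problem~\ref{prob} for every $k$ and all large $n$.

\begin{theorem}\label{thm:structure}
For every $k\ge2$ there is a family $\mathcal F_k$ of rooted graphs of order at most $18k$ with the following property. A graph $G$ with $n\ge10^{10}k^2$ vertices and at most $n-1$ edges fails to be $k$-placeable if and only if it is obtained from a member of $\mathcal F_k$ by attaching pendant edges at the root. Moreover, every such exception has $\Delta(G)>n-6k$.
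\end{theorem}

For trees we determine exactly where the exceptions begin. The first of our two results extends the theorem of Hedetniemi, Hedetniemi and Slater, for large $n$, to any number of trees.

\begin{theorem}\label{thm:distinct}
Let $k\ge2$ and $n\ge10^{10}k^2$. Any $k$ trees of order $n$ with maximum degree at most
\[
 n-2k+2
\]
pack. This degree bound is best possible.
\end{theorem}

\begin{theorem}\label{thm:copies}
Let $k\ge2$ and $n\ge10^{10}k^2$. Every tree $T$ of order $n$ with
\[
 \Delta(T)\le n-\lfloor3k/2\rfloor+1
\]
is $k$-placeable. This degree bound is best possible.
\end{theorem}

In particular, the first question of Problem~\ref{prob} has a negative answer for every $k\ge4$ even among large trees, and the necessary bound $n-k$ misses the true threshold by $\lfloor k/2\rfloor-1$.

All the obstructions come from vertices of almost full degree. We place each such vertex on low-degree \emph{buffer} vertices of the other graphs, cover the neighbours of the buffers by its non-neighbours, and embed everything else afterwards. Fang and Hou~\cite{FH} used this technique for two copies of a graph. Our completion step finishes with a matching and relies on a reserved universal vertex, as in the work of Havet, Reed, Stein and Wood~\cite{HRSW} and of Janzer and Montgomery~\cite{JM}. The main new task is to coordinate the buffers of all $k$ graphs when there are no non-neighbours to spare.

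Section~\ref{sec:prelim} contains the extremal examples and some elementary tools. Section~\ref{sec:frame} reduces the packing problem to a local one. Theorems~\ref{thm:structure}, \ref{thm:distinct} and~\ref{thm:copies} are proved in Sections~\ref{sec:structure}, \ref{sec:distinct} and~\ref{sec:copies}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, $n\ge10^{10}k^2$ and $M:=2000k$. The elements of $V:=V(K_n)$ are called \emph{positions}. We write $d(v)$ for the degree of a vertex $v$, and $N(X)$ for the set of vertices with a neighbour in $X$. A \emph{leaf} is a vertex of degree one. A set is \emph{scattered} if its vertices have degree at most two and pairwise disjoint closed neighbourhoods.

A graph is \emph{sparse} if it has $n$ vertices and at most $n-1$ edges. In each sparse graph $G$ we fix a \emph{hub} $h$, which is a vertex adjacent to the largest number of leaves, and we denote this number by $\lambda(G)$. We call $G$ \emph{starlike} if $\lambda(G)\ge M$. A vertex is \emph{far} if it is neither equal nor adjacent to $h$. There are at least $n-1-\Delta(G)$ far vertices.

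Trees of order $n$ are rooted at their hubs. A \emph{tail} of such a tree is a set $D$ of far vertices that contains all children of its members. Taking far vertices in order of decreasing depth gives nested tails of all sizes up to the number of far vertices. The degrees of the vertices of a tail $D$ sum to at most $2|D|$.

We begin with the sharpness of Theorems~\ref{thm:distinct} and~\ref{thm:copies}. The \emph{broom} $B_{n,t}$ is obtained from the star with $n-1-t$ edges by subdividing one edge $t$ times. Its $t$ far vertices form a path. The \emph{balanced double star} is the tree of order $n$ with two adjacent centres of degrees $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.

\begin{lemma}\label{lem:sharp}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The broom $B_{n,2k-4}$ and $k-1$ balanced double stars do not pack.
\item If $t=\lfloor3k/2\rfloor-3$, then $B_{n,t}$ is not $k$-placeable.
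\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that there is a packing. The centres of the double stars occupy distinct positions, since $2\lfloor n/2\rfloor+1>n-1$. Each double star has leaves on the centres of any other one. Thus two double stars together use all four edges between their two pairs of centres.

Let $w$ be the position of the hub of the broom. Only $2k-4$ edges at $w$ are not used by the broom, and they lead to its far vertices. Each double star therefore has a leaf at $w$ and a centre on a far vertex of the broom. These $k-1$ far vertices are independent by the previous paragraph. This is impossible in a path of order $2k-4$.

(ii) In a packing, the hubs occupy distinct positions $w_1,\dots,w_k$. For $i\ne j$, let $x_{ji}$ be the vertex of the $j$th copy at $w_i$. Since $w_iw_j$ is used at most once, $x_{ij}$ or $x_{ji}$ is far. Each copy has at most one far leaf. Hence
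\[
 kt\ge\sum_{i\ne j}d(x_{ji})\ge k(k-1)+\binom k2-k,
\]
which gives $t\ge(3k-5)/2$, a contradiction.
\end{proof}

The next two lemmas describe the vertices of high and of low degree.

\begin{lemma}\label{lem:high}
If a vertex $x$ of a sparse graph $G$ has degree greater than $3n/4$, then $x$ is the hub and $G$ is starlike.
\end{lemma}

\begin{proof}
The graph $G-x$ has fewer than $n/4$ edges. So $x$ is adjacent to more than $n/4$ leaves, and every other vertex is adjacent to fewer than $n/4$ leaves.
\end{proof}

\begin{lemma}\label{lem:low}
Every sparse graph $G$ has an independent set $L_0$ of at least $n/25$ vertices of degree at most two such that no vertex has more than $\max\{1,\lambda(G)\}$ neighbours in $L_0$. If $G$ is not starlike, then $L_0$ contains a scattered set of size $3M$.
\end{lemma}

\begin{proof}
Let $r$ be the number of vertices of degree at most one. If $r\ge n/10$, take all of them except one end of each component $K_2$. If in addition $\lambda(G)<M$, then keeping only one of the leaves at each vertex gives a scattered set of size at least $n/(20M)\ge3M$.

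Now let $r<n/10$. The average degree is less than two, so
\[
 \sum_{d(v)\ge3}(d(v)+1)\le4\sum_{d(v)\ge3}(d(v)-2)\le8r<4n/5.
\]
Thus at least $n/5$ vertices have no vertex of degree at least three in their closed neighbourhood. Each of them is within distance two of at most four other vertices. A greedy choice gives a scattered set $L_0$ of size at least $n/25$.
\end{proof}

Finally, we need Rosa's labelling of caterpillars.

\begin{lemma}[Rosa~\cite{Rosa}]\label{lem:rosa}
Let $\Gamma$ be a tree with $e$ edges, and suppose that a path starting at $v$ contains all its non-leaves. For each integer $q\ge0$ there is an injection $p:V(\Gamma)\to\{0,\dots,q+e\}$ with $p(v)=0$ such that the numbers $|p(y)-p(z)|$, $yz\in E(\Gamma)$, are $q+1,\dots,q+e$.
\end{lemma}

\begin{proof}
List the edges along the path, taking at each vertex the edges off the path before the next edge of the path. In order of appearance, label the colour class of $v$ by $0,1,\dots$ and the other class by $q+e,q+e-1,\dots$. The first edge has difference $q+e$, and the difference drops by one at each further edge.
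\end{proof}

\section{Every frame extends to a packing}\label{sec:frame}

Let $G_1,\dots,G_g$, where $g\le k$, be sparse graphs with hubs $h_1,\dots,h_g$. A \emph{frame} consists of sets $P_i\subseteq V(G_i)$, partitions $P_i=C_i\cup O_i$, and injections $\phi_i:P_i\to V$ with the properties below. The edges of the graphs $\phi_i(G_i[P_i])$ are the \emph{frame edges}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $N(C_i)\subseteq P_i$, $|P_i|\le40k$ and $\sum_{x\in C_i}d(x)\le40k$.
\item\label{F2} The graphs $\phi_i(G_i[P_i])$ are edge-disjoint, and the sets $\phi_i(O_i)$ are pairwise disjoint.
\item\label{F3} If $G_i$ is starlike, then $h_i\in O_i$, the position $w_i:=\phi_i(h_i)$ lies in every $\phi_j(P_j)$, and every frame edge at $w_i$ has its other end in $\phi_i(P_i)$.
\end{enumerate}
If none of the graphs is starlike, then the empty sets form a frame.

\begin{lemma}\label{lem:frame}
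If the sparse graphs $G_1,\dots,G_k$ have a frame, then they pack.
\end{lemma}

\begin{proof}
Let $Q=\bigcup_j\phi_j(P_j)$, so that $|Q|\le40k^2$. We extend the maps $\phi_1,\dots,\phi_k$ in turn. At the turn of $G_i$, let $H$ be the graph of the non-frame edges used by $G_1,\dots,G_{i-1}$. We must avoid $H$ and the frame edges of the other graphs. Call a position $v$ \emph{light} if $v\notin Q$ and $d_H(v)\le100k$. As $e(H)\le kn$, at most $n/50+40k^2$ positions are not light. We shall put vertices outside $P_i$ of degree at least three only on light positions.

Assume that this rule was followed for the earlier graphs. On a position of $\phi_i(O_i)$, an earlier graph $G_j$ has either a vertex of $C_j$, which contributes nothing to $H$, or a vertex of degree at most two. Hence
\begin{equation}\label{eq:open}
 d_H(v)\le2k\qquad(v\in\phi_i(O_i)).
\end{equation}
If $G_i$ is starlike, then $d_H(w_i)=0$ by \ref{F2} and~\ref{F3}. Moreover, every position $v$ other than the $w_j$ satisfies
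\begin{equation}\label{eq:maxH}
 d_H(v)\le100k+3n/4+2k\le4n/5.
\end{equation}
For $v\notin Q$, this follows from Lemma~\ref{lem:high} by considering the last vertex of degree at least three placed at $v$. For $v\in Q$, it follows from Lemma~\ref{lem:high} and the disjointness of the sets $\phi_j(O_j)$.

Take $L_0\subseteq V(G_i)$ from Lemma~\ref{lem:low}, and put $\mu=\max\{M,\lambda(G_i)\}$. If $G_i$ is starlike, let $L$ consist of the vertices outside $P_i$ that lie in $L_0$ or are leaves at $h_i$. Otherwise choose disjoint sets $U_1,U_2\subseteq L_0$ of size $M$ such that $U_1\cup U_2$ is scattered and the closed neighbourhoods of its vertices avoid $P_i$. In this case let $L=L_0\setminus(P_i\cup U_2)$. In both cases $L$ is independent, $|L|\ge n/30$, and no vertex has more than $2\mu$ neighbours in $L$.

A position is \emph{vacant} if it holds no vertex of $G_i$ yet. It is \emph{blocked} for a vertex $x$ if an edge that we must avoid joins it to the image of a neighbour of $x$. We embed $G_i-L$ in three steps, omitting the first two when $G_i$ is starlike.
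\begin{enumerate}[label=(\arabic*)]
\item Put the vertices of $N(U_1)$, one at a time, on vacant, light, unblocked positions.
\item Let $X$ be the set of vacant positions blocked for more than $M/2$ vertices of $U_1$. At most $200k$ positions are blocked for each vertex of $U_1$, so $|X|\le400k\le M$. Cover $X$ by vertices of $U_2$, and put their neighbours on vacant, light, unblocked positions.
\item Put the remaining vertices outside $L$, in non-increasing order of degree, on vacant, light, unblocked positions.
\end{enumerate}

We check that suitable positions exist. The $r$th vertex of step~(3) has at most $\min\{r-1,2n/r\}\le\sqrt{2n}$ neighbours earlier in that step. So a vertex being placed always has at most $40k+5M+\sqrt{2n}$ embedded neighbours. No frame edge meets a light position. By~\eqref{eq:open}, the neighbours that are not on $X$ therefore block at most
\[
 100k\bigl(40k+5M+\sqrt{2n}\bigr)<n/500
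\]
light positions. At least $n/30$ positions are vacant, which is enough for steps~(1) and~(3). In step~(2), each neighbour to be placed is adjacent to just one vertex on $X$. The positions $w_j$ are not vacant, so by~\eqref{eq:maxH} this vertex blocks at most $4n/5$ further light positions. At least $n-40k-5M$ positions are vacant at that time, which is again enough.

It remains to match $L$ with the set $Y$ of vacant positions, where $|Y|=|L|$. We make three observations.

First, at most $200k+|Q|<|L|/2$ positions are blocked for any $x\in L$.

Second, each $v\in Y$ is unblocked for at least $\mu/2$ vertices of $L$. If $G_i$ is starlike, then $v$ is unblocked for all leaves at $h_i$, by \ref{F3} and $d_H(w_i)=0$. Otherwise the assertion holds because $v\notin X$.

Third, at most $\mu/2$ positions of $Y$ are blocked for more than half of $L$. Indeed, $H$ gives at most $200k|L|$ blocked pairs. A frame edge of $G_j$ gives blocked pairs only through an end in $\phi_i(O_i)$, and there $G_j$ has a vertex of $C_j$. By \ref{F1}, the frame edges thus give at most $40k^2\cdot2\mu$ blocked pairs. The number of positions in question is at most
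\[
 400k+160k^2\mu/|L|\le\mu/2.
\]

Consider $Y'\subseteq Y$ in the bipartite graph of unblocked pairs. If $|Y'|\le\mu/2$, then Hall's condition follows from the second observation. If $\mu/2<|Y'|\le|L|/2$, it follows from the third, and if $|Y'|>|L|/2$, from the first. A perfect matching completes the embedding of $G_i$.
\end{proof}

We build frames from the following objects. Let $D_i$ be a set of far vertices of $G_i$, and put $D_i^+=D_i\cup N(D_i)$. The vertices of $D_i^+\setminus D_i$ are the \emph{anchors}. A \emph{local packing} of $D_1,\dots,D_g$ consists of distinct positions $w_1,\dots,w_g$ and injections $\phi_i:D_i^+\to V\setminus\{w_i\}$ such that
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} the graphs $\phi_i(G_i[D_i^+])$ are edge-disjoint and contain no edge $w_jw_l$;
\item\label{L2} the anchors of all the graphs occupy distinct positions outside $\{w_1,\dots,w_g\}$;
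\item\label{L3} for $i\ne j$, we have $w_j\in\phi_i(D_i)$ or $w_i\in\phi_j(D_j)$;
\item\label{L4} if one of the graphs in \ref{L1} contains an edge $uw_i$, then $u\in\phi_i(D_i)$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Suppose that $G_1,\dots,G_g$ are starlike, $|D_i|\le2k$ and $\sum_{x\in D_i}d(x)\le4k$. Then every local packing extends to a frame in which $O_i$ consists of $h_i$ and the anchors, and $C_i$ consists of $D_i$ and fewer than $k$ leaves at $h_i$.
\end{lemma}

\begin{proof}
Put $h_i$ at $w_i$, and put a leaf adjacent to $h_i$ on each $w_j\notin\phi_i(D_i)$ with $j\ne i$. By \ref{L1} and~\ref{L3}, each edge $w_iw_j$ is used at most once. The other new edges join some $w_i$ to anchors of $G_i$, and they are used only once by \ref{L2} and~\ref{L4}. Together with \ref{L2}, this gives~\ref{F2}. Property \ref{F3} follows from~\ref{L4}, and \ref{F1} is immediate.
\end{proof}

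Each construction below uses fewer than $40k^2$ positions, so new positions are always available.

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Let $G$ be sparse, with hub $h$ and $t$ far vertices. Then
\begin{equation}\label{eq:t}
 e(G-h)\le(n-1)-(n-1-t)=t.
\end{equation}

We first show that $G$ is $k$-placeable when $\Delta(G)\le n-6k$. In this case $t\ge6k-1$, and by Lemma~\ref{lem:frame} we may assume that $G$ is starlike. By~\eqref{eq:t}, the sum of $3-d(x)$ over the far vertices is at least $t$. The far vertices of degree at most two induce paths and cycles. A path of order $p$ contributes at most $p+2\le4\lceil p/2\rceil$ to the sum, and a cycle of order $p$ contributes $p\le4\lfloor p/2\rfloor$. Hence these vertices contain an independent set of size at least $t/4$. Choose such an independent set $D$ of size $3a$, where $a=\lfloor k/2\rfloor$.

Take $k$ copies of $G$ and a tournament on their indices with all indegrees and outdegrees at most $a$. Fix $w_1,\dots,w_k$, and give each anchor of each copy a new position. For every arc $j\to i$, put an unused vertex $x\in D$ of copy $j$ at $w_i$. The at most two neighbours of $x$ are anchors; cover their positions by unused vertices of $D$ in copy $i$. Each copy spends at most $3a$ vertices in this way. Give its other vertices of $D$ new positions.

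Conditions \ref{L2}--\ref{L4} hold by construction. Every edge of $G[D^+]$ contains an anchor, so no edge $w_iw_j$ is used. If copies $i$ and $j$ shared an edge, each would have an anchor at a different end of it. Both $i\to j$ and $j\to i$ would then be arcs. So \ref{L1} holds, and $G$ is $k$-placeable by Lemmas~\ref{lem:local} and~\ref{lem:frame}.

Now suppose that $\Delta(G)>n-6k$. By Lemma~\ref{lem:high}, $G$ is starlike and $t<6k$. Its \emph{core} is the graph obtained by deleting the leaves at $h$, rooted at $h$. By~\eqref{eq:t}, the core has at most $1+3t\le18k$ vertices. We claim that, among the orders $n\ge10^{10}k^2$, the $k$-placeability of $G$ depends only on the core.

Consider a packing of $k$ copies of $G$. The hubs occupy distinct positions $w_1,\dots,w_k$. Let $P_i$ consist of the core of copy $i$ and its vertices on $w_1,\dots,w_k$, and let $O_i$ contain only the hub. Then $|P_i|\le19k$, and the degrees in $C_i$ sum to at most $2t+19k\le40k$. If another copy uses an edge $uw_i$, then copy $i$ has a far vertex at $u$. We have therefore obtained a frame. It uses at most $19k^2$ positions, so it is also a frame for $k$ copies of any graph of order at least $10^{10}k^2$ with the same core. The claim follows from Lemma~\ref{lem:frame}.

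The theorem now holds with $\mathcal F_k$ the family of cores of the graphs that are not $k$-placeable. \qed

\section{Proof of Theorem~\ref{thm:distinct}}\label{sec:distinct}

The argument of Section~\ref{sec:structure} uses only an independent set of far vertices. For the sharp bound we must use adjacent ones as well. We first select them inside a single tail.

\begin{lemma}\label{lem:tail}
Let $D$ be a tail of size $2m-1$ containing exactly $\ell$ leaves. Let $m=a+b+c$, where $a,c\ge0$ and $b\ge1$, and suppose that $a\le\ell$ or $b=\ell$. Then $D$ has disjoint subsets $A$, $Z$, $X=\{x_1,\dots,x_c\}$ and $Y=\{y_1,\dots,y_c\}$, of sizes $a$, $b$, $c$ and $c$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{t1} $A\cup Z\cup X$ is independent, and there is no edge between $A$ and $Y$;
\item\label{t2} $x_s$ is not adjacent to $y_r$ when $s<r$;
\item\label{t3} $A$ contains $\min\{a,\ell\}$ leaves, and its other vertices have degree two;
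\item\label{t4} the parent of a vertex of degree two in $A$ has no other child in $A$ and no neighbour in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_{a+b}\in D$ one at a time. After each choice, delete the chosen vertex, and also its parent if that is still present. The first $\min\{a,\ell\}$ choices are leaves, and each later choice is a deepest remaining vertex. No neighbour of $v_r$ remains after step $r$, so $J=\{v_1,\dots,v_{a+b}\}$ is independent.

Let $z=v_{a+b}$, and let $R$ be the set remaining just before $z$ is chosen. Then $|R|\ge2c+1$, the vertex $z$ has at most one neighbour in $R$, and there is no edge between $R$ and $J\setminus\{z\}$. We now choose pairs $x_r,y_r$ in $R\setminus\{z\}$ for $r=1,\dots,c$, removing each pair once it is chosen. The current forest has at least three vertices. It therefore has a vertex $x_r\ne z$ of degree at most one that is not adjacent to $z$. Let $y_r$ be the neighbour of $x_r$ in this forest, or any vertex other than $x_r$ and $z$ if there is none. This ensures \ref{t1} and~\ref{t2} for every partition $J=A\cup Z$ with $z\in Z$.

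If $a\le\ell$, take $A=\{v_1,\dots,v_a\}$. Otherwise $b=\ell$, and $J$ consists of all $\ell$ leaves and $a$ non-leaves. Suppose that $p$ of these have at least two children. Then the set $K$ of children of vertices of $J$ has size at least $a+p$. Each $y\in K$ was deleted as a parent, so it has a child $v(y)\in J$; choose a leaf if possible. At least $(a+p)-\ell-p=a-\ell$ of the distinct vertices $v(y)$ have degree two. Let $A$ consist of $a-\ell$ of them and the $\ell$ leaves.

For $y\in K$, the parent of $y$ was a deepest remaining vertex when it was chosen. Hence no child of $y$ lies in $R$. It follows that $z\notin A$ and that $y$ has no neighbour in $X$. The rest of \ref{t4} follows from the choice of $v(y)$.
\end{proof}

\begin{lemma}\label{lem:tournament}
Let $2\le g\le k$. Any tails $D_1,\dots,D_g$ of size $2g-3$ in trees $T_1,\dots,T_g$ have a local packing.
\end{lemma}

\begin{proof}
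Let $\ell_j$ be the number of leaves in $D_j$, and assume that $1\le\ell_1\le\dots\le\ell_g$. Define a tournament as follows. For $j<i$, take the arc
\[
 i\to j\quad\text{if }i-j\le\ell_j,\qquad j\to i\quad\text{if }i-j>\ell_j.
\]
An arc is \emph{short} if it goes to a smaller index or is the arc $1\to g$. All other arcs are \emph{long}.

Fix $j$. Let $a$ be its outdegree, and let $b$ and $c$ count the short and the long arcs entering $j$. At most $\ell_j$ short arcs leave $j$. If a long arc leaves $j$, then the short arcs entering $j$ come exactly from $j+1,\dots,j+\ell_j$. Thus $a\le\ell_j$ or $b=\ell_j$. Also $b\ge1$, unless $j=g$ and $\ell_1\ge g-1$. In that case no arc enters $g$, and we let $A$ consist of $g-1$ leaves of $D_g$ and put $Z=X=Y=\emptyset$. In every other case we apply Lemma~\ref{lem:tail} to $D_j$.

Assign the vertices of $A$ to the arcs leaving $j$, and call them the \emph{buffers} of these arcs. Do this so that short arcs receive leaves, and so that deeper buffers of degree two belong to arcs going to larger indices. Assign the vertices of $Z$ to the short arcs entering $j$. Assign the pairs $(x_1,y_1),\dots,(x_c,y_c)$ to the long arcs entering $j$, in decreasing order of their starting indices. The vertices of $Z\cup X$ are \emph{primary}, and those of $Y$ are \emph{secondary}. Property \ref{t2} now has the following form.
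\begin{enumerate}[label=(\alph*)]
\item\label{order} If $l\to i$ and $l'\to i$ are long and $l'<l$, then the primary vertex of $l\to i$ is not adjacent to the secondary vertex of $l'\to i$.
\end{enumerate}

For each arc $j\to i$, put its buffer $x\in V(T_j)$ at $w_i$. If $x$ is a leaf, put the primary vertex of the arc, which belongs to $T_i$, on the position of the parent of $x$. If $x$ has degree two, put the secondary vertex on the position of its parent and the primary vertex on the position of its child. The vertices of $T_i$ placed in this way are \emph{guests}. Every vertex of a set $D_j^+$ that is neither a buffer nor a guest receives a new position, and we say that $T_j$ \emph{owns} this position. By \ref{t1}, all neighbours of buffers are of the last kind, so the placement is well defined. The maps are injective and satisfy \ref{L2}--\ref{L4}. We also have the following property.
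\begin{enumerate}[label=(\alph*),start=2]
\item\label{largest} If $T_i$ has a secondary guest at $u$, then every other tree with a vertex at $u$ has index less than $i$, and no guest at $u$ belongs to a short arc.
\end{enumerate}
Indeed, $u$ is the position of the parent $y$ of a buffer of degree two. This buffer belongs to a long arc $j\to i$, so $j<i$. By \ref{t4}, the only other buffer that can be adjacent to $y$ is the parent of $y$. That buffer has degree two and smaller depth, so its arc is long and goes to an index less than $i$.

It remains to prove~\ref{L1}. An edge $uw_i$ can be used only by the tree that owns $u$. Suppose that $T_j$ and $T_i$, with $j<i$, both use an edge $uv$ between two owned positions. By \ref{largest}, $T_j$ has no secondary guest at $u$ or $v$. Its primary vertices are independent, so we may assume that it owns $u$. Then $T_i$ has a guest at $u$, and $j\to i$ is an arc. If $T_j$ also owned $v$, its vertices at $u$ and $v$ would form a triangle with the buffer of $j\to i$. Hence $T_j$ has a primary guest at $v$, and $v$ is owned by a tree $T_l$ with $l\to j$. In particular $l\ne i$, and so $l\to i$.

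Suppose that $l<j$. Then $l\to j$ and $j\to i$ are long. The guest of $T_j$ at $v$ lies in $X$, so by \ref{t4} there is no secondary guest at $u$. Thus $T_i$ has the primary vertex of $j\to i$ at $u$, and consequently the secondary vertex of $l\to i$ at $v$. This contradicts~\ref{order}.

Suppose that $l>j$. Then $l\to j$ is short and $l\le j+\ell_j<i$, so $l\to i$ is long. By \ref{largest}, there is no secondary guest at $v$. Thus $T_i$ has the primary vertex of $l\to i$ at $v$, and the secondary vertex of $j\to i$ at $u$. This also contradicts~\ref{order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Sharpness follows from Lemma~\ref{lem:sharp}(i). By Lemma~\ref{lem:frame}, it suffices to find a frame. Let $T_1,\dots,T_g$ be the starlike trees among $T_1,\dots,T_k$. We may assume that $g\ge1$. For $i\le g$, choose tails $D_i\subseteq D_i^*$ with
\[
 |D_i|=\max\{0,2g-3\},\qquad|D_i^*|=2k-3.
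\]
The tails $D_i$ have a local packing, by Lemma~\ref{lem:tournament} if $g\ge2$ and trivially if $g=1$. Take the frame for $T_1,\dots,T_g$ given by Lemma~\ref{lem:local}. Enlarge it by giving new positions to the unplaced vertices of $D_i^*\cup N(D_i^*)$. Put all of $D_i^*$ in $C_i$, and let $O_i$ consist of $h_i$ and $N(D_i^*)\setminus D_i^*$. Every new edge has a new position as an end, so this is still a frame.

Let $W_i=\phi_i(D_i^*\setminus D_i)$. By \ref{L2}, the sets $W_i$ are disjoint from each other and from all the sets $\phi_j(O_j)$. No edge between $w_i$ and $W_i$ is used, by \ref{L4} and because the vertices of $D_i^*$ are far. We have $|W_i|=2(k-g)$ if $g\ge2$, and $|W_1|\ge k-1$ if $g=1$.

Now let $j>g$. By Lemma~\ref{lem:low}, $T_j$ has a scattered set of size $2k$. Contract the closed neighbourhoods of its vertices and $2$-colour the resulting tree. This gives vertices $x_1,\dots,x_g$ of degree at most two whose closed neighbourhoods are disjoint and have no edges between them. If $g=1$, let $x_1$ be a leaf instead. Put $C_j=\{x_1,\dots,x_g\}$ and $O_j=N(C_j)$. Place $x_i$ at $w_i$ and its neighbours in $W_i$, using different positions for different $j$. The sets $W_i$ are large enough for this, and the result is a frame for all $k$ trees.
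\end{proof}

\section{Proof of Theorem~\ref{thm:copies}}\label{sec:copies}

Sharpness follows from Lemma~\ref{lem:sharp}(ii). The cases $k=2$ and $k=3$ follow from the results of \cite{HHS} and~\cite{WS} stated in the introduction, so let $k\ge4$. By Lemma~\ref{lem:frame}, we may assume that $T$ is starlike. Put
\[
 a=\lfloor k/2\rfloor\ge2,\qquad b=\lfloor(k-1)/2\rfloor,
\]
and fix a tail $D$ of size $\lfloor3k/2\rfloor-2=2a+b-1$. By Lemmas~\ref{lem:local} and~\ref{lem:frame}, it suffices to find a local packing of $k$ copies of $D$. We shall rotate a single embedding while keeping some of its vertices fixed.

Consider a set $A\subseteq D$ of $a$ \emph{buffers}, none of which is a child or grandchild of another. If $k$ is even, one buffer is required to be a distinguished leaf $x^*$, whose parent we denote by $y^*$. The buffers other than $x^*$ are \emph{ordinary}, so there are always $b$ ordinary buffers. Let $F$ be the set of children of buffers, and let $R=D^+\setminus(A\cup F)$. The parents of buffers and the children of vertices of $F$ lie in $R$. For $y\in R$, let $\omega(y)$ be the number of ordinary buffers among its children, and call $y$ \emph{active} if $\omega(y)\ge1$. Write $\omega(\Gamma)=\sum_{y\in\Gamma}\omega(y)$.

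A \emph{scheme} consists of such a set $A$, an independent set $S\subseteq R$, and a partition of $R$ into \emph{groups} $\Gamma$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $|\Gamma|=\omega(\Gamma)+1$;
\item\label{S2} $\Gamma$ contains at most one vertex outside $S$, and at most one child of each vertex of $F$;
\item\label{S3} if $|\Gamma|\ge2$, then every anchor in $\Gamma$ is active, and at most one active vertex of $\Gamma$ is an anchor or lies outside $S$.
\end{enumerate}

\begin{lemma}\label{lem:rotate}
If there is a scheme, then $k$ copies of $D$ have a local packing.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a group with $|\Gamma|\ge2$. List its active vertices as $y_1,\dots,y_r$, starting with the exceptional one in \ref{S3} if there is one. Form an auxiliary directed path $y_1\cdots y_r$. Attach the inactive vertices of $\Gamma$ to it as pendant successors, so that each $y_s$ has exactly $\omega(y_s)$ successors. This is possible by~\ref{S1}. If an inactive vertex lies outside $S$, attach it to $y_r$. No anchor is a successor. If $\Gamma$ has a vertex outside $S$, then this vertex is an end of a path containing $y_1,\dots,y_r$.

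The auxiliary trees have $b$ edges in total. Apply Lemma~\ref{lem:rosa} to them with consecutive intervals of differences, and label the one-vertex groups by $0$. We obtain a map $p:R\to\{0,\dots,b\}$ that is injective on each group and vanishes outside $S$. The auxiliary edges have differences $1,\dots,b$.

For each active $y$, match the ordinary buffers $x$ among its children with its successors $z(x)$, and put $s(x)=p(y)-p(z(x))$. The map $z$ is injective and takes values in $D$. The residues $\pm s(x)$ are distinct modulo $k$ and cover all nonzero residues except $k/2$.

Take distinct positions $w_j$, $(\Gamma,j)$ and $\infty_f$, for $j\in\mathbb Z_k$, groups $\Gamma$ and $f\in F$. For $y\in\Gamma$, $f\in F$ and ordinary buffers $x$, define
\[
 \phi_j(y)=(\Gamma,j+p(y)),\qquad\phi_j(f)=\infty_f,\qquad\phi_j(x)=w_{j+s(x)}.
\]
If $k$ is even, define also
\[
 \phi_j(x^*)=w_{j+a},\qquad\phi_{j+a}(x^*)=\phi_j(y^*)\qquad(0\le j<a).
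\]
Two labels differ by at most $b<k/2$, so these maps are injective. Conditions \ref{L2} and~\ref{L3} are clear, and no two buffers are adjacent. We check \ref{L4} and edge-disjointness for each type of edge.

In copy $j$, the edge from an ordinary buffer $x$ to its parent becomes $w_i\phi_i(z(x))$, where $i=j+s(x)$. This edge satisfies \ref{L4} and determines $x$ and $j$. The edge from $x$ to a child $f$ becomes $w_i\infty_f$, for which the same is true. The image of an edge from $f\in F$ to a child determines that child by~\ref{S2}, and hence determines $j$.

Suppose that an edge $yy'$ inside $R$ has image $(\Gamma,u)(\Gamma',u')$. Then $u-u'\ne k/2$, and $u-u'$ determines the integer $p(y)-p(y')\in[-b,b]$. One of the two labels is $0$, because $S$ is independent. So both labels, and then $j$, are determined.

Finally, let $k$ be even and $0\le j<a$. In copy $j$, the edge $x^*y^*$ becomes $w_{j+a}\phi_{j+a}(x^*)$, which satisfies~\ref{L4}. In copy $j+a$, it becomes $\phi_j(y^*)\phi_{j+a}(y^*)$, whose ends differ by $k/2$. These $k$ edges are distinct from each other and from all the edges above.
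\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:copies}.

\begin{lemma}\label{lem:scheme}
There is a scheme.
\end{lemma}

\begin{proof}
We first partition $D$ into sets $A$, $S$ and $K$. Put $a$ leaves of $D$ in $A$, or all its leaves if there are fewer. Process the other vertices $v\in D$ in order of decreasing depth. If $v$ has a child in $S$, put it in $K$. Otherwise put $v$ in $A$ if $|A|<a$ and no child or grandchild of $v$ is in $A$, and put it in $S$ in the remaining case. Then $S$ is independent, $F\subseteq K$ and $|K|\le|S|$.

A vertex put in $S$ while $|A|<a$ is either the parent of a buffer, or the parent of a vertex of $K$ that is the parent of a buffer. If the process ended with $|A|<a$, we would thus have $|S|\le|A|$ and $|D|\le3a-3$, which is false. Therefore
\begin{equation}\label{eq:SK}
 |A|=a,\qquad|S|+|K|=a+b-1,\qquad|S|\ge b.
\end{equation}
If $F\ne\emptyset$, then all leaves of $D$ are buffers. For even $k$, let $x^*$ be a deepest buffer; it is a leaf. When $F\ne\emptyset$, it is a deepest vertex of $D$, and so $y^*\notin K$.

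\smallskip
\emph{Starting the groups.} Call a vertex \emph{tied} if its parent lies in $F$ and has at least two children. A tied vertex was processed while $|A|<a$. Hence every inactive tied vertex of $S$, other than $y^*$, has an active child in $K$.

Let $q\ge1$ be the least integer such that each vertex of $F$ has at most $q$ active children in $S$. Split the active vertices of $S$ into at most $q$ nonempty \emph{classes}, none containing two children of the same vertex of $F$. Each class starts a group, and so does each active vertex outside $S$. Each inactive tied vertex of $S$ other than $y^*$ joins the group of one of its active children in $K$. Let $W$ be the set of the remaining tied vertices. The vertices of $W$ and the inactive anchors form one-vertex groups. The vertices of $R$ not yet assigned form the \emph{pool}. They lie in $D$ and are neither active nor tied.

Call a vertex \emph{exposed} if none of its proper ancestors is a buffer. If there is an exposed active vertex outside $S$, then its group contains no tied vertex; merge one such group with a class, if there is a class. Let $q'$ be the number of unmerged classes.

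Every group $\Gamma$ with $\omega(\Gamma)\ge1$ now has at most $\omega(\Gamma)$ vertices in $S$. We wish to fill it with vertices of $S$ from the pool until it has exactly $\omega(\Gamma)$. This is possible if $|S\setminus W|\ge b$. The only possible member of $S\cap W$ is $y^*$. If $y^*\in W$, then the choice of $x^*$ shows that the other children of its parent are active vertices of $S$. In that case $|S|>|K|$ and $|S|+|K|=2b$, so $|S|\ge b+1$. Thus the filling is always possible.

After the filling, each group satisfies \ref{S1}--\ref{S3}, except that each of the $q'$ unmerged classes lacks one vertex. Any vertex of the pool will serve, and unused vertices can form one-vertex groups. So it suffices to have at least $q'$ vertices left in the pool.

\smallskip
\emph{Counting the pool.} Let $c_0$ and $c_1$ be the numbers of exposed and of unexposed active vertices in $K$, and let $\tau$ be the number of exposed buffers. By~\eqref{eq:SK}, the number of vertices left is
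\[
 \rho=a-1-|F|-|W|-c_0-c_1.
\]
We claim that
\begin{equation}\label{eq:count}
 a-\tau\ge|F|+|W|+(q-1)+c_1.
\end{equation}
If $F=\emptyset$, both sides vanish. Otherwise, for $f\in F$, let $T_f$ be the subtree obtained by descending from $f$ and stopping at the first buffer on each branch. Every unexposed buffer lies in exactly one $T_f$. The childless vertices of $T_f$ are exactly its buffers. Their number is $1+\sum_v(\operatorname{ch}(v)-1)$, where $v$ runs over the other vertices of $T_f$ and $\operatorname{ch}(v)$ is the number of children of $v$.

Each active vertex of $K$ has a child in $A$ and a child in $S$, so these vertices contribute at least $c_1$ to the sums. Each $f\in F$ has a child in $S\setminus W$, and some $f$ has at least $q$ such children. So the vertices of $F$ contribute at least $|W|+q-1$. This proves~\eqref{eq:count}, and hence
\begin{equation}\label{eq:rho}
 \rho\ge q-2+\tau-c_0.
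\end{equation}

Suppose that there is an exposed active vertex outside $S$. Then $q'\le q-1$, and we may assume that $q\ge2$. All leaves of $D$ are then buffers, and the same count in the forest of exposed vertices of $D$ gives $\tau\ge c_0+1$. Thus $\rho\ge q-1\ge q'$.

Suppose next that there is no such vertex, so that $c_0=0$. If $\tau\ge2$, then $\rho\ge q\ge q'$ by~\eqref{eq:rho}.

\smallskip
\emph{The last case.} It remains to treat $\tau=1$ when all exposed active vertices lie in $S$. By~\eqref{eq:rho}, we lack at most one vertex. The exposed buffer $v_0$ is not a leaf, since $a\ge2$. Hence all leaves of $D$ are buffers and lie below $v_0$. Thus $D$ consists of the descendants of $v_0$ and an ascending path $v_0v_1\cdots v_r$, with $r\ge1$. On this path, $S$ contains exactly the vertices of odd index. Before the filling, $v_1$ lies in a class and $v_2,\dots,v_r$ lie in the pool.

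We make the following changes before the filling. Let $v_r$ be a buffer instead of $v_0$. Then $v_{r-1}$ enters $F$, and the children of $v_0$ leave $F$. Put the unique anchor in $S$, and let it replace $v_1$ in its class. In the pool, replace $v_2,\dots,v_r$ by $v_0,\dots,v_{r-2}$. Of the vertices on the path, let $S$ now contain exactly those of even index at most $r-2$. The set $S$ remains independent, the pool keeps its size, and the number of vertices of $S$ in the pool does not decrease.

Finally, add one child of $v_0$ to the pool, and let the other children of $v_0$ form one-vertex groups. As only one child is used, \ref{S2} is preserved even when $r=1$. The pool has gained the missing vertex, and the filling now gives a scheme.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $n\ge10^{10}k^2$, the largest maximum degree that guarantees a packing of $k$ spanning trees is $n-2k+2$ in general, and $n-\lfloor3k/2\rfloor+1$ when the trees are isomorphic. The constant $10^{10}$ was chosen for convenience. For each $k$, the family $\mathcal F_k$ of Theorem~\ref{thm:structure} can be found by a finite search, but we do not give an explicit list. Nor do we determine the sharp degree bound for sparse graphs with cycles. It can differ from the bound for trees: the disjoint union of a large star and a triangle is not $2$-placeable~\cite{BS}.

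Problem~\ref{prob} remains open for $2k\le n<10^{10}k^2$. Our local packings may occupy about $k^2$ positions, so a smaller host would require many more of these positions to be shared. We expect that the thresholds for trees persist in a linear range.

\begin{conjecture}
There is an absolute constant $C$ such that Theorems~\ref{thm:distinct} and~\ref{thm:copies} hold whenever $n\ge Ck$.
\end{conjecture}

Theorem~\ref{thm:distinct} might even hold for all $n\ge2k$. At $n=2k$, it becomes the classical decomposition of $K_{2k}$ into Hamilton paths.

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by an AI system and has not been independently refereed.

\begin{thebibliography}{99}

\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y and D. Piguet, Packing degenerate graphs, \emph{Adv. Math.} 354 (2019), 106739.

\bibitem{BP} J. Balogh and C. Palmer, On the tree packing conjecture, \emph{SIAM J. Discrete Math.} 27 (2013), 1995--2006.

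\bibitem{BS} D. Burns and S. Schuster, Embedding $(p,p-1)$ graphs in their complements, \emph{Israel J. Math.} 30 (1978), 313--320.

\bibitem{FH} C. Fang and J. Hou, On the Erd\H{o}s five-edge intersection problem, arXiv preprint, 2026.

\bibitem{HW} S. P. Haler and H. Wang, Packing four copies of a tree into a complete graph, \emph{Australas. J. Combin.} 59 (2014), 323--332.

\bibitem{HRSW} F. Havet, B. Reed, M. Stein and D. R. Wood, A variant of the Erd\H{o}s--S\'os conjecture, \emph{J. Graph Theory} 94 (2020), 131--158.

\bibitem{HHS} S. M. Hedetniemi, S. T. Hedetniemi and P. J. Slater, A note on packing two trees into $K_n$, \emph{Ars Combin.} 11 (1981), 149--153.

\bibitem{JM} B. Janzer and R. Montgomery, Packing the largest trees in the tree packing conjecture, arXiv:2403.10515.

\bibitem{MSW} M. Mah\'eo, J.-F. Sacl\'e and M. Wo\'zniak, Edge-disjoint placement of three trees, \emph{European J. Combin.} 17 (1996), 543--563.

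\bibitem{Rosa} A. Rosa, On certain valuations of the vertices of a graph, in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, New York, 1967, 349--355.

\bibitem{WS} H. Wang and N. Sauer, Packing three copies of a tree into a complete graph, \emph{European J. Combin.} 14 (1993), 137--142.

\bibitem{WY} Y. Wang and J. Yan, Packing a number of copies of a $(p,q)$-graph, arXiv:2002.01266.

\bibitem{Zak} A. \.{Z}ak, A note on $k$-placeable graphs, \emph{Discrete Math.} 311 (2011), 2634--2636.

\end{thebibliography}

\end{document}
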